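\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\MovE}{\overline{\operatorname{Mov}}^e}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
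\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Computing Cox rings by counting factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oda, Y\'a\~nez and Z\'u\~niga gave generators and relations for the Cox ring of a very general hypersurface of multidegree $(2,\dots,2,n+1)$ in $(\pp^1)^m\times\pp^n$. We give a short proof of their presentation. Apart from the Vieta relations, each wall-crossing relation increases the number of factors of a monomial, and this number is bounded in every degree. We also give short proofs of their description of this ring as a direct limit, and of their GIT theorem for Morrison--Kawamata dream spaces.
\end{abstract}

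\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Cox ring of a projective variety $X$ collects the sections of all divisor classes on $X$. Hu and Keel \cite{HK00} showed that, when this ring is finitely generated, the small $\qq$-factorial modifications (SQMs) of $X$ are GIT quotients of its spectrum. Finite generation often fails for Calabi--Yau varieties. For them the Morrison--Kawamata cone conjecture predicts finiteness only up to pseudo-automorphisms. Choi, Li, Li and Zhou \cite{CLLZ25} turned this prediction into the notion of a \emph{Morrison--Kawamata dream space} (Definition~\ref{def:MKD}).

Oda, Y\'a\~nez and Z\'u\~niga \cite{OYZ26} extended the construction of Hu and Keel to these spaces, and computed the Cox ring for a family of Calabi--Yau examples. In this paper we give simpler proofs of Theorems~1, 2 and~3 of \cite{OYZ26}, keeping their numbering. Their result on $F$-purity is independent of these and is not treated here.

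\medskip
The first theorem concerns the quotients. For a rational class $D$, let $X_D$ be the GIT quotient of $\Spec\Cox(X)$ by the quasi-torus $\operatorname{Hom}(\Cl(X),\mathbb G_m)$, with respect to the character given by a positive integral multiple of $D$. The \emph{chambers} of $\MovE(X):=\overline{\Mov}(X)\cap\Eff(X)$ are the nef cones of the SQMs of $X$.

\begin{introthm}\label{thm:git}
Let $X$ be a Morrison--Kawamata dream space such that $\Cl(X)$ is finitely generated.
\begin{enumerate}
\item If $D$ is ample, then $X_D\cong X$. Every SQM of $X$ is isomorphic to $X_D$ for some $D\in\MovE(X)$.
\item If $Y$ is an SQM of $X$ and $D,D'$ are rational classes in the relative interior of one face of $\Nef(Y)$, then $X_D\cong X_{D'}$.
\item Rational classes $D,D'$ in the interiors of chambers are big, and the induced map $X_D\dashrightarrow X_{D'}$ is an isomorphism in codimension one. If the two chambers are adjacent along an interior wall of $\MovE(X)$, this map factors through small contractions $X_D\to Z\leftarrow X_{D'}$.
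\item $\Cox(X)$ is a filtered direct limit of subalgebras which are inverse limits of finitely generated $\Cl(X)$-graded $\kk$-algebras.
\end{enumerate}
\end{introthm}

The other two theorems are explicit. Let $\pp:=(\pp^1)^m\times\pp^n$, with $m,n\ge2$, or with $m\ge 4$ and $n=0$. Let $x_{k0},x_{k1}$ be coordinates on the $k$-th factor $\pp^1$, and let $y_0,\dots,y_n$ be coordinates on $\pp^n$. If $n=0$, there are no variables $y_j$. A \emph{Wehler type hypersurface} is a very general $X=\{F=0\}\subset\pp$ of multidegree $(2,\dots,2,n+1)$. For each $k$ we expand
\[
F=R_{(k,0)}x_{k0}^2+R_{(k,1)}x_{k0}x_{k1}+R_{(k,2)}x_{k1}^2 .
\]
Exchanging the roots of this quadratic form defines a birational involution $\iota_k$ of $X$.

Cantat and Oguiso \cite{CO15} used these involutions to prove the cone conjecture when $n=0$, and Y\'a\~nez \cite{Yan22} treated general products of projective spaces. With a single factor $\pp^1$, the Cox ring is finitely generated and was computed by Ottem \cite{Ott15}. Further finitely generated cases are studied by Artebani, Laface and Ugaglia \cite{ALU26} and by Denisi and Laface \cite{DL26}.

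Pullback by $\iota_k$ gives an involution $s_k$ of $\Cox(X)$. It satisfies
\[
x_{ki}\cdot s_k(x_{ki})=R_{(k,2-2i)}\qquad(i=0,1)
\]
and fixes the other coordinates (Lemma~\ref{lem:lift}). Thus the free product $W:=\langle s_1\rangle*\dots*\langle s_m\rangle$ acts on $\Cox(X)$. Its elements correspond to those of $\Bir(X)$ (Proposition~\ref{prop:bir}), and we write $\ell(w)$ for the length of the reduced word of $w\in W$. As in \cite{OYZ26}, we use formal variables $w(x_{ki})$, where $w(x_{ki})$ and $ws_l(x_{ki})$ are the same variable if $l\neq k$. We call them \emph{$x$-variables}.

\begin{introthm}\label{thm:limit}
Let $X$ be a Wehler type hypersurface. For $r\ge0$, set
\[
\cP_r:=\kk[\,w(x_{ki}),\,y_j\mid \ell(w)\le r\,],\qquad \mu_r:=\prod_{\ell(w)<r}\ \prod_{k,i}w(x_{ki}).
\]
Let $I_r\subset\cP_r$ be generated by $F$ and by the elements $w(F)$ and $w\bigl(x_{ki}\,s_k(x_{ki})-R_{(k,2-2i)}\bigr)$ with $\ell(w)<r$. Then the rings $\cP_r/(I_r:\mu_r^\infty)$ are subalgebras of $\Cox(X)$, and $\Cox(X)$ is their direct limit.
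\end{introthm}

The hardest of the three results is a presentation without saturation. Put $\zeta_k:=x_{k0}\,s_k(x_{k1})$. Every section of nef degree is a polynomial in the $x_{ki}$, $y_j$ and $\zeta_k$ (Proposition~\ref{prop:nef}). Choose, in any way, homogeneous polynomials $G_{kl}$ and $G_{z,z'}$ in these elements such that
\[
\zeta_k\zeta_l=x_{k0}x_{l0}G_{kl}\quad\text{and}\quad zz'=G_{z,z'}\qquad\text{in }\Cox(X).
\]
Here $k<l$, and $z,z'$ run over the pairs of $x$-variables whose product has nef degree.

\begin{introthm}\label{thm:pres}
Let $X$ be a Wehler type hypersurface. Evaluation gives a $\Cl(X)$-graded isomorphism
\[
\kk[\,w(x_{ki}),\,w(\zeta_k),\,y_j\mid w\in W\,]/I\ \cong\ \Cox(X),
\]
where $I$ is generated by the $W$-translates of the following elements:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\zeta_k-x_{k0}\,s_k(x_{k1})$;
\item $\zeta_k^2+R_{(k,1)}\zeta_k+R_{(k,0)}R_{(k,2)}$;
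\item $x_{k1}\zeta_k-R_{(k,0)}x_{k0}$ and $x_{k0}\zeta_k+R_{(k,1)}x_{k0}+R_{(k,2)}x_{k1}$;
\item $\zeta_k\zeta_l-x_{k0}x_{l0}G_{kl}$, for $k<l$;
\item $zz'-G_{z,z'}$, for $x$-variables $z,z'$ with $\deg(zz')$ nef.
\end{enumerate}
\end{introthm}

We keep the plan of \cite{OYZ26}: compute the nef-graded subring, and reduce any monomial of nef degree to it by rewriting pairs of factors that lie on opposite sides of a wall. The difficulty is to show that the rewriting stops. In \cite[Lemma~6.7 and Proposition~6.9]{OYZ26}, this is done by locating the degree of the pair on a gallery of chambers, excluding the ends of the gallery, and inducting on multisets of word lengths.

Our observation is that \emph{it does not matter in which chamber this degree lies}. Unless the pair is $s_a(x_{ai}),\,x_{aj}$, the rewriting replaces two factors by at least three (Lemma~\ref{lem:longer}). A monomial of given degree has a bounded number of factors, so the process stops. The whole reduction is Lemma~\ref{lem:longer} and Proposition~\ref{prop:reduce}.

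No result of \cite{OYZ26} is assumed, and the facts we need about the cones and birational maps of Wehler type hypersurfaces are proved below. Section~\ref{sec:git} proves Theorem~\ref{thm:git} and is not used in the later sections.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of characteristic $0$, and refer to \cite[\S1.4]{ADHL15} for the construction of Cox rings.

Let $X$ be a normal $\qq$-factorial projective variety with finitely generated class group. Numerical and $\qq$-linear equivalence of $\qq$-divisors then agree, so $\Cl(X)_\rr=N^1(X)_\rr$. An SQM $X\dashrightarrow Y$ identifies the Weil divisors of $X$ and $Y$ and their spaces of sections. It therefore identifies the class groups, the Cox rings, and the effective and movable cones. We make these identifications throughout. The following fact is standard.

\begin{lemma}\label{lem:neg}
Let $Y,Y'$ be SQMs of $X$, with a common resolution $p\colon \widetilde Y\to Y$, $q\colon \widetilde Y\to Y'$. If an $\rr$-divisor $D$ is nef on both $Y$ and $Y'$, then $p^*D=q^*D$.
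\end{lemma}

\begin{proof}
The negativity lemma \cite[Lemma~3.39]{KM98} says that if a divisor $E$ is exceptional for a proper birational morphism of normal varieties and $-E$ is relatively nef, then $E\geq 0$. Apply it to $p^*D-q^*D$ and $p$, and then to $q^*D-p^*D$ and $q$.
\end{proof}

\subsection{Wehler type hypersurfaces}
Let $X\subset\pp$ be of Wehler type. It is smooth of dimension $m+n-1\ge3$, and $K_X\sim0$. By the Grothendieck--Lefschetz theorem, the hyperplane classes $H_1,\dots,H_{m+1}$ of the factors form a basis of $\Cl(X)$. When $n=0$, everything with index $m+1$ is to be omitted. The indices $a,b,k,l$ always lie in $\{1,\dots,m\}$. We write
\[
D=\sum_j d_j(D)H_j,\qquad |D|:=\sum_j d_j(D),
\]
and call $|D|$ the \emph{size} of $D$. We also set
\[
\delta_k:=\deg F-2H_k=\deg R_{(k,i)},\qquad c:=|\delta_k|-2 .
\]
The integer $c$ is positive and does not depend on $k$.

If $D$ is effective or nef, then
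\begin{equation}\label{eq:eff}
d_k(D)+d_l(D)\ge0\quad(k\ne l),\qquad d_{m+1}(D)\ge0 .
\end{equation}
Indeed, the intersection numbers of $D$ on $X$ with the products of nef classes $H_{m+1}^n\prod_{a\ne k,l}H_a$ and $H_{m+1}^{n-2}\prod_a H_a$ are $2(d_k(D)+d_l(D))$ and $(n+1)d_{m+1}(D)$.

The three forms $R_{(k,i)}$ define ample divisors on a variety of dimension at least $3$, so they have a common zero. Over it, $X$ contains a line on which $D$ has degree $d_k(D)$. Together with \eqref{eq:eff}, this shows that $\Nef(X)$ is the cone spanned by the $H_j$.

Let $S:=\kk[x_{ki},y_j]$ be the Cox ring of $\pp$. The ring $\Cox(X)$ contains the domain $S/(F)$ and is contained in its field of fractions.

\begin{lemma}\label{lem:kunneth}
If $D\in\Cl(X)$ is nef, the cokernel of $S_D\to\Cox(X)_D$ has dimension at most $\sum_{k:\,d_k(D)=0}\dim S_{D-\delta_k}$.
\end{lemma}

\begin{proof}
The cokernel embeds in $H^1(\pp,\mathcal O(D-\deg F))$. Line bundles on $\pp^n$ have no $H^1$, as $n\neq1$. Moreover $h^1(\pp^1,\mathcal O(d-2))$ is $1$ for $d=0$ and $0$ for $d>0$. The K\"unneth formula gives the bound.
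\end{proof}

\section{GIT quotients of Morrison--Kawamata dream spaces}\label{sec:git}

We use the same definition as \cite{OYZ26}, which comes from \cite[Theorem~1.3]{CLLZ25}.

\begin{definition}\label{def:MKD}
A \emph{Morrison--Kawamata dream space} is a normal $\qq$-factorial projective variety $X$, on which effective $\rr$-divisors have minimal models, that admits a rational polyhedral cone $\Pi$ and finitely many SQMs $X_i$ such that:
\begin{enumerate}
\item $\PsAut(X)\cdot\Pi=\MovE(X)$;
\item the cones $\Pi\cap\Nef(X_i)$ are rational polyhedral and cover $\Pi$;
\item effective $\rr$-divisors with class in $\Pi\cap\Nef(X_i)$ are semiample on $X_i$.
\end{enumerate}
\end{definition}

In this section $X$ is such a space and $\Cl(X)$ is finitely generated. For $D\in\Cl(X)$, let $\cR(D):=\bigoplus_{r\ge0}H^0(X,\mathcal O_X(rD))$. The semistable locus of $D$ is the union of the open sets $\Spec\Cox(X)_f$, for $f$ of degree $rD$ with $r>0$. The quotient is glued from the spectra of their rings of invariants $(\Cox(X)_f)_0=\cR(D)_{(f)}$, which are the standard charts of $\Proj\cR(D)$. Hence, as in \cite{HK00} and \cite[Theorem~3.2]{OYZ26},
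\begin{equation}\label{eq:proj}
X_D=\Proj\cR(D).
\end{equation}
No finite generation is needed for this. Definition~\ref{def:MKD} enters only through the next lemma. The first part of its proof is a direct argument for a special case of a result of Looijenga \cite[Proposition~4.1]{Loo14}.

\begin{lemma}\label{lem:semiample}
A rational class $D$ that is nef on an SQM $Y$ of $X$ is semiample on $Y$.
\end{lemma}

\begin{proof}
Write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo-effective. The pseudo-effective cone is closed and contains no line, so each set $\{\alpha\mid 0\le\alpha\le\beta\}$ is compact. Pseudo-automorphisms preserve this order and the lattice of integral classes.

We may assume that $D$ is integral. Let $v_1,\dots,v_t$ be nonzero integral classes generating $\Pi$, and let $A$ be ample on $Y$. For each integer $r\ge1$ the class $D+A/r$ lies in $\MovE(X)$, so
\[
D+A/r=\sum_i \lambda_{ir}\,g_rv_i\qquad\text{with }\lambda_{ir}\ge0,\ g_r\in\PsAut(X).
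\]
Consequently
\[
0\le \lambda_{ir}\,g_rv_i\le D+A\qquad\text{and}\qquad 0\le g_r^{-1}D\le\sum_i\lambda_{ir}v_i .
\]
As $g_rv_i$ is a nonzero lattice vector, the $\lambda_{ir}$ are bounded. Pass to a subsequence along which $\lambda_{ir}\to\lambda_i$ for all $i$. The lattice vectors $g_r^{-1}D$, and the $g_rv_i$ with $\lambda_i>0$, are bounded, so we may also assume that they do not depend on $r$. Let $g$ be one of the remaining $g_r$, and put $v:=\sum_i\lambda_iv_i\in\Pi$. In the limit we get $gv\le D$ and $g^{-1}D\le v$. Hence $D=gv$.

By Definition~\ref{def:MKD}, the integral class $v$ is semiample on some $X_i$. So $D$ is semiample on some SQM $Y'$. By Lemma~\ref{lem:neg}, its pullbacks from $Y$ and $Y'$ to a common resolution agree. Therefore $D$ is semiample on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:git}]
(1) If $D$ is ample on an SQM $Y$, then $D\in\MovE(X)$, and $X_D\cong Y$ by \eqref{eq:proj}.

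(2) By Lemma~\ref{lem:semiample} and \eqref{eq:proj}, $D$ defines a contraction $Y\to X_D$, which contracts exactly the curves of $D$-degree zero. A contraction is determined by the curves it contracts, and these are the same for $D$ and $D'$.

(3) The classes $D,D'$ are ample on SQMs $Y,Y'$, so they are big. The map $X_D=Y\dashrightarrow X\dashrightarrow Y'=X_{D'}$ is an isomorphism in codimension one.

Suppose that $\Nef(Y)\cap\Nef(Y')$ is an interior wall. By Lemma~\ref{lem:neg}, it lies in the rational subspace $\ker(p^*-q^*)$ of $N^1(X)_\rr$. This subspace is proper, because the two nef cones differ, so it is the hyperplane spanned by the wall. We can thus choose a rational class $D_0$ in the relative interior of the wall. By Lemma~\ref{lem:semiample}, the ring $\cR(D_0)$ defines contractions $Y\to Z\leftarrow Y'$, with $Z=X_{D_0}$, that commute with $Y\dashrightarrow Y'$. Since $D_0$ is interior to the movable cone, it is big, and they are birational. If one of them contracted a prime divisor $E$, then $E$ would be a fixed component of all sufficiently divisible multiples of $D_0+\epsilon E$, for every rational $\epsilon>0$. But this class is movable for small $\epsilon$.

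(4) The subalgebras generated by finitely many homogeneous elements form a filtered system with union $\Cox(X)$. Each is finitely generated and graded, and is the inverse limit of a constant system.
\end{proof}

\begin{remark}
In (4) one can also use subalgebras graded by rational polyhedral cones, as in \cite[Theorem~3.6]{OYZ26}. Let $\xi$ be a linear form that is positive on nonzero pseudo-effective classes. Any graded subalgebra $B\subset\Cox(X)$ is the inverse limit, as a graded algebra, of its finite-dimensional quotients $B/\bigoplus_{\xi(D)>r}B_D$.
\end{remark}

\section{The involutions of a Wehler type hypersurface}

From now on $X$ is a Wehler type hypersurface. We first lift the involutions to the Cox ring. The identities \eqref{eq:vieta} below are, up to signs, Ottem's relations \cite[Theorem~1.1]{Ott15}; see also \cite[Proposition~4.4]{OYZ26}.

\begin{lemma}\label{lem:lift}
Pullback by $\iota_k$ defines an involution $s_k$ of $\Cox(X)$ that sends $x_{ki}$ to $R_{(k,2-2i)}/x_{ki}$ and fixes the other coordinates. On degrees it acts by $s_kD=D+d_k(D)(\delta_k-2H_k)$. In particular,
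\begin{equation}\label{eq:reflect}
d_k(s_kD)=-d_k(D),\qquad |s_kD|=|D|+c\,d_k(D).
\end{equation}
\end{lemma}

\begin{proof}
We drop $k$ from $x_{ki}$ and $R_{(k,i)}$. Since $x_0$ and $x_1$ have no common zero,
\[
x_0':=\frac{R_2}{x_0}=-\frac{R_0x_0+R_1x_1}{x_1^2},\qquad
x_1':=\frac{R_0}{x_1}=-\frac{R_1x_0+R_2x_1}{x_0^2}
\]
are global sections on $X$, of degree $\delta_k-H_k$. They satisfy
\begin{equation}\label{eq:vieta}
x_1x_1'=R_0,\qquad x_0x_1'+x_1x_0'=-R_1,\qquad x_0x_0'=R_2 .
\end{equation}
So $[x_0':x_1']$ is the second root of $F$, and it is defined outside $\{R_0=R_1=R_2=0\}$. For general $F$ this set has codimension $2$ in $X$. Pulling back sections and extending them across it gives an endomorphism $s_k$ of $\Cox(X)$ that sends $x_i$ to $x_i'$ and fixes the other coordinates. By \eqref{eq:vieta}, $s_k^2$ fixes all the coordinates. They generate the field of fractions, so $s_k^2$ is the identity.
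\end{proof}

The next lemma contains all that we use about the chambers. Both parts are familiar from the theory of the Tits cone \cite[\S5.13]{Hum90}; compare \cite{CO15,Yan22} and \cite[Lemma~6.6]{OYZ26}.

\begin{lemma}\label{lem:signs}
Let $D\in\Cl(X)$.
\begin{enumerate}
\item If $D$ is effective, then $wD$ is nef for some $w\in W$.
\item Suppose that $D$ is nef. Let $w=s_a\cdots s_k$ be a nonempty reduced word, and put $t:=d_k(D)\ge0$. Then
\[
d_a(wD)\le -t,\qquad d_b(wD)\ge t\ \ (b\ne a),\qquad |wD|\ge|D|+c\,t\,\ell(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbit of $D$ consists of effective classes, whose sizes are nonnegative by \eqref{eq:eff}. A member of least size has all $d_k\ge0$ by \eqref{eq:reflect}, and $d_{m+1}\ge0$ by \eqref{eq:eff}.

(2) Write $w=s_av$. Then $d_a(vD)\ge t$: this is clear if $v=1$, and otherwise holds by induction, as $v$ does not begin with $s_a$. The first and third inequalities now follow from \eqref{eq:reflect} and induction. The second follows from the first and \eqref{eq:eff}, since $wD$ is effective.
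\end{proof}

The following proposition is \cite[Theorem~4.1]{OYZ26}, which builds on \cite{CO15,Yan22}. We need it only to identify our index set $W$ with the index set $\Bir(X)$ of \cite{OYZ26}. As in that paper, we use a dimension count in the style of Matsumura and Monsky \cite{MM64}, but one estimate replaces the case analysis of Jordan forms.

\begin{proposition}\label{prop:bir}
$\Bir(X)$ is the free product of the groups $\langle\iota_k\rangle\cong\zz/2\zz$.
\end{proposition}

\begin{proof}
Birational self-maps of a smooth projective variety with $K_X\sim0$ are isomorphisms in codimension one \cite[\S3.8]{KM98}, so they act on $\Cl(X)$. A reduced word ending in $s_k$ moves $H_k$, by Lemma~\ref{lem:signs}(2). Hence the $\iota_k$ generate a free product.

Let $g\in\Bir(X)$. Every class modulo $2\Cl(X)$ has ample representatives, so there is an ample $A$ with all $d_k(g^*A)$ odd. The action of $W$ preserves these parities. By Lemma~\ref{lem:signs}(1), after composing $g$ with a word in the $\iota_k$, we may assume that $g^*A$ is nef with all $d_k(g^*A)>0$. Also $d_{m+1}(g^*A)>0$, since $g^*A$ is big. Thus $g^*A$ is ample and $g$ is an automorphism. It permutes the generators $H_j$ of $\Nef(X)$, and $\Cox(X)_{H_j}=S_{H_j}$ by Lemma~\ref{lem:kunneth}. So $g$ extends to $\pp$.

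It remains to show that a general $F\in V:=H^0(\pp,-K_\pp)$ is not an eigenvector of any $g\ne1$ in $\Aut(\pp)$. Given such a $g$, choose coordinates $p,q$ on one factor of $\pp$ such that $p/q$ is not $g$-invariant. Let $U\subset V$ be an eigenspace of $g$, and let $V':=S_{\deg F-\deg p}$. Ratios of elements of $U$ are $g$-invariant, so $h\mapsto(ph,qh)$ embeds $V'$ in $(V/U)^2$. The ratio $\dim V'/\dim V$ is $\frac23$ or $\frac{n+1}{2n+1}$, hence at least $\frac12$. Therefore
\[
\codim U\ \ge\ \frac{\dim V}{4}=\frac{3^m}{4}\binom{2n+1}{n}\ >\ 3m+n^2+2n=\dim\Aut(\pp).
\]
The strict inequality holds for $(m,n)=(4,0)$ and $(2,2)$, and raising $m$ or $n$ by one at least triples its left side and at most doubles its right side. So the pairs consisting of some $g\neq1$ and an eigenvector of $g$ form a set of dimension less than $\dim V$.
\end{proof}

\section{Sections of nef degree}

Let $\cA:=S[\zeta_1,\dots,\zeta_m]$ be the polynomial ring with $\deg\zeta_k=\delta_k$. For $k<l$, the degree of $s_k(x_{k1})\,s_l(x_{l1})$ has all coordinates positive, so $G_{kl}$ exists by Lemma~\ref{lem:kunneth}. This degree has $d_k=d_l=1$, so no $\zeta_a$ can occur in $G_{kl}$; that is, $G_{kl}\in S$.

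Let $J\subset\cA$ be the ideal generated by the elements (b), (c) and (d) of Theorem~\ref{thm:pres}. The following is \cite[Theorem~5.9]{OYZ26}, and the proof is a condensed form of the one given there.

\begin{proposition}\label{prop:nef}
If $D\in\Cl(X)$ is nef, then $\cA_D\to\Cox(X)_D$ is surjective with kernel $J_D$.
\end{proposition}

\begin{proof}
In $\Cox(X)$ we have $\zeta_k=R_{(k,0)}x_{k0}/x_{k1}$ and $F=0$. Hence (b) and (c) vanish there, and (d) vanishes by definition. Eliminating $\zeta_k$ between the two elements (c) shows that $F\in J$.

Modulo (b) and (d), every polynomial has total degree at most one in the $\zeta_k$. Modulo (c), we can remove $\zeta_k$ from any monomial divisible by $x_{k0}$ or $x_{k1}$. Thus $\cA_D=V_D+J_D$, where
\[
V_D:=S_D\oplus\bigoplus_{k:\,d_k(D)=0}\zeta_k\,S_{D-\delta_k}.
\]
At most one summand $\zeta_kS_{D-\delta_k}$ is nonzero, because $S_{D-\delta_k}\neq0$ forces $d_l(D)\ge2$ for $l\ne k$.

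Suppose that $d_k(D)=0$ and that $f+g\zeta_k\in V_D$ maps to zero. Then the polynomial $fx_{k1}+gR_{(k,0)}x_{k0}$ is divisible by $F$. It is linear in $x_{k0},x_{k1}$, which do not occur in $f$ or $g$, so $f=g=0$. In all cases, therefore, the kernel of $V_D\to\Cox(X)_D$ is $F\cdot S_{D-\deg F}\subset J_D$. Comparing dimensions with Lemma~\ref{lem:kunneth}, we see that this map is also surjective.
\end{proof}

\section{The Cox ring of a Wehler type hypersurface}

The relations (a) of Theorem~\ref{thm:pres} just eliminate the variables $w(\zeta_k)$. We therefore work in
\[
\cP:=\kk[\,w(x_{ki}),\,y_j\mid w\in W\,],
\]
and regard $\cA$ as a subring, with $\zeta_k$ standing for the monomial $x_{k0}\,s_k(x_{k1})$. Let $I\subset\cP$ be the ideal generated by the $W$-translates of (b)--(e). It is homogeneous and $W$-stable, it contains $J$, and it maps to zero in $\Cox(X)$. All congruences below are modulo $I$.

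The \emph{factors} of a monomial are its variables, counted with multiplicity. Thus $\zeta_k$ has two factors, and $W$ preserves the number of factors. For a monomial $M$ we write $d_a(M)$ and $|M|$ for $d_a(\deg M)$ and $|\deg M|$.

For an $x$-variable $z$, let $\ell(z)$ be the least length of a word $w$ with $z=w(x_{ki})$. A shortest such word is empty or ends in $s_k$. Lemma~\ref{lem:signs}(2), with $D=H_k$, gives the following.
\begin{enumerate}[label=(\Alph*)]
\item We have $|z|\ge1+c\,\ell(z)$. If $\ell(z)>0$, then $d_a(z)<0$ for some $a$.
\item Let $z=w(x_{ki})$, with $w$ any reduced word. Then $d_a(z)\le0$ if $w$ begins with $s_a$, and $d_a(z)\ge0$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:longer}
Let $z,z'$ be variables with $d_a(z)<0<d_a(z')$. Then either $z=s_a(x_{ai})$ and $z'=x_{aj}$ for some $i,j$, or $zz'$ is congruent to a linear combination of monomials of the same degree, each with at least three factors.
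\end{lemma}

\begin{proof}
Both $z$ and $z'$ are $x$-variables. By Lemma~\ref{lem:signs}(1) we can write $z=u(e)$ and $z'=u(e')$, with $u\in W$ and $x$-variables $e,e'$ whose product has nef degree. By (e), we have $zz'\equiv u(G_{e,e'})$.

A monomial of $\cA$ with at most two factors either has size at most $2$ or is some $\zeta_k$, of size $c+2$. So if $|ee'|>c+2$, every monomial of $G_{e,e'}$ has at least three factors, and we are done.

If $|ee'|\le c+2$, then $\ell(e)+\ell(e')\le1$ by (A). Hence $z=v(x_{ki})$ and $z'=v'(x_{lj})$, where $v'=v$ or $v'=vs_b$ for some $b$. By (B), the reduced word of $v$ begins with $s_a$ and that of $v'$ does not. This forces $v=s_a$ and $v'=1$. The signs of $d_a(z)$ and $d_a(z')$ then give $k=l=a$.
\end{proof}

\begin{example}
Let $m=n=2$. The variables $z=s_1s_2(x_{20})$ and $z'=x_{10}$ have degrees $(-2,3,9)$ and $(1,0,0)$. Applying $s_1$ to $zz'$ gives $s_2(x_{20})\,s_1(x_{10})$, of degree $(1,1,6)$. So $zz'$ is congruent to a combination of monomials with eight factors.
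\end{example}

\begin{proposition}\label{prop:reduce}
If $D\in\Cl(X)$ is nef, then $\cP_D=\cA_D+I_D$.
\end{proposition}

\begin{proof}
Every variable has size at least $1$, so a monomial of degree $D$ has at most $|D|$ factors. Suppose that the statement fails. Among the monomials of degree $D$ outside $\cA+I$, choose $M$ with as many factors as possible. The second alternative of Lemma~\ref{lem:longer} then holds for no pair of factors of $M$.

Suppose that some factor of $M$ has $d_a<0$. Since $d_a(M)\ge0$, some factor has $d_a>0$. By Lemma~\ref{lem:longer}, every factor with $d_a<0$ is of the form $s_a(x_{ai})$, so has $d_a=-1$. Likewise, every factor with $d_a>0$ is of the form $x_{aj}$, so has $d_a=1$. As $d_a(M)\ge0$, we can pair each factor $s_a(x_{ai})$ with its own factor $x_{aj}$.

Do this for every such $a$. By (A), the unpaired factors lie in $S$. Each product $s_a(x_{ai})\,x_{aj}$ has the nef degree $\delta_a$, so it lies in $\cA+I$ by (e). Since $\cA+I$ is a ring, it contains $M$, a contradiction.
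\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Let $D$ be nef, and consider
\[
(\cA/J)_D\longrightarrow(\cP/I)_D\longrightarrow\Cox(X)_D .
\]
The first map is surjective by Proposition~\ref{prop:reduce}, and the composite is bijective by Proposition~\ref{prop:nef}. So the second map is bijective. The map $\cP/I\to\Cox(X)$ is $W$-equivariant, so by Lemma~\ref{lem:signs}(1) it is bijective in every effective degree. In all other degrees both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $B:=(\cP_r/I_r)[1/\mu_r]$. Call an element of $B$ a \emph{fraction} if it equals $f/g$ with $f,g\in S$ and $g$ invertible in $B$. The fractions form a subring, and if a fraction is a unit of $B$, its inverse is a fraction. For $\ell(w)<r$ we have
\[
ws_k(x_{ki})=w(R_{(k,2-2i)})/w(x_{ki})\qquad\text{in }B.
\]
By induction on $\ell(z)$, every $x$-variable $z$ of $\cP_r$ is a fraction. Hence so is every element of $B$.

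If a fraction $f/g$ maps to zero in the field of fractions of $\Cox(X)$, then $F$ divides $f$, and so $f/g=0$ in $B$. Thus $B$ embeds in this field. The kernel of $\cP_r\to\Cox(X)$ is therefore the kernel of $\cP_r\to B$, which is $(I_r:\mu_r^\infty)$. The images of the rings $\cP_r$ increase with $r$, and their union is $\Cox(X)$ by Theorem~\ref{thm:pres}.
\end{proof}

\end{document}
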